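\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Tt}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Definably compact abelian groups are topological tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we give a simple proof of the theorem of Baro and Berarducci on
the topology of definably compact abelian groups in o-minimal expansions of
real closed fields: if definably connected, such a group is definably
homeomorphic to a torus. The proof uses neither the Hauptvermutung nor the
classification of homotopy tori. It is the same in every dimension, including
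dimension $4$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

Fix an o-minimal expansion $M$ of a real closed field. Definable groups
carry the topology of \cite{Pi:88}, and $\Tt^n(M)$ denotes the group
$[0,1)^n\subset M^n$ with addition modulo $1$. Throughout, $G$ is an abelian
definable group of dimension $n\geq 1$ which is definably connected and
definably compact. We prove:

\begin{theorem}\label{main}
$G$ is definably homeomorphic to $\Tt^n(M)$.
\end{theorem}

The case $n=1$ goes back to \cite{St:94}. Baro and Berarducci \cite{BaBe:12}
proved the theorem for $n\neq 4$, and for all $n$ when $M$ is a pure field.
Their argument starts from the definable homotopy equivalence between $G$ and
$\Tt^n(M)$ given by \cite[Theorem 3.4]{BeMaOt:10}. It passes to real
$PL$-manifolds through Shiota's o-minimal Hauptvermutung, and then applies the
classification of homotopy tori. This last step rests on surgery theory for
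$n\geq 5$ and on the Poincar\'e conjecture for $n=3$, and it is the reason for
excluding $n=4$. We use none of these results. As far as we know the case
$n=4$ is new. By the reduction recalled in \cite[\S 1]{BaBe:12}, it follows
that every definably connected abelian definable group is definably
homeomorphic to some $\Tt^m(M)\times M^k$, with no exception for $m=4$.

All we need to know about $G$ is the following. Part (3) is also the starting
point of the homotopy equivalence just mentioned.

\begin{fact}\label{group}
\begin{enumerate}
\item $G$ has a definable $C^1$-manifold structure for which the group
operations are $C^1$ \emph{(\cite{Pi:88}, see \cite[\S 1]{PePiSt:00})}.
\item There are a locally definable abelian group $U$ and a locally definable
covering homomorphism $p\colon U\to G$, with kernel isomorphic to the
o-minimal fundamental group $\pi_1(G)$, such that $U$ is definably path
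connected and every definable loop in $U$ is definably null-homotopic
\emph{(\cite{EdEl:07}, see also \cite[\S 6]{BaOt:10})}.
\item $\pi_1(G)\cong\Z^n$ \emph{(\cite[Theorem 1.1]{EdOt:04})}.
\end{enumerate}
\end{fact}

Everything else comes from the textbook \cite{vdD:98}: cell decomposition,
dimension, the inverse function theorem, and Theorems 10.1.8, 10.2.15 and
9.1.2, which we use in the following form.

\begin{fact}\label{book}
\begin{enumerate}
\item \emph{(Embedding)} A regular definable space is definably homeomorphic
to a definable subset of some $M^d$.
\item \emph{(Quotients)} The classes of a closed definable equivalence
relation on a definably compact set $X\subset M^k$ are the nonempty fibres of
some continuous definable map $X\to M^d$.
\item \emph{(Triviality)} Given a definable family $(X_s)_{s\in[0,1]}$ of
subsets of $M^d$, there is a finite partition of $[0,1]$ into points and open
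intervals on each of which the definable homeomorphism type of $X_s$ is
constant.
\end{enumerate}
\end{fact}

The idea is to regard $G$ as the quotient of $U$ by a lattice, and to let the
lattice vary. Section 2 sets up the language. In Section 3 a counting argument
gives $n$ arcs in $U$ with everywhere independent tangents. Their sum plays
the role of the exponential map, and shows that the quotient of $U$ by
\emph{some} lattice is a torus. In Section 4 we deform one lattice into any
other and see that the quotient does not change.

Several ingredients are borrowed. Sums of $n$ loops appear in
\cite[Lemma 4.3]{OtPe:09} and \cite{BeMaOt:10}. Quotients of locally definable
groups by lattices are studied in \cite{ElPe:12}. Our map $\ell$, obtained by
the limit argument of Hyers \cite{Hy:41}, is an elementary substitute for the
projection $U\to U/U^{00}$ used in \cite{ElPe:12}. Lemma \ref{hadamard} is a
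definable form of Hadamard's global inverse function theorem, and Fact
\ref{grid} is a box count in the manner of Vitushkin (see \cite{YoCo:04}).
The principle behind Section 4 is Ehresmann's fibration theorem, of which a
definable version is in \cite{Es:02}. We prove directly the versions that we
need.

\section{Lattices}

The conclusion of Theorem \ref{main} descends from an elementary extension, so
we assume that $M$ is $\aleph_1$-saturated. We write $X\approx Y$ when $X$ and
$Y$ are definably homeomorphic. \emph{Compact} means definable and definably
compact, and a \emph{path} is a continuous definable map on $[0,1]\subset M$.
By Fact \ref{book}(1) we may treat $G$, and any definable subset of $U$, as a
subspace of some $M^d$.

Lift the $C^1$-structure of $G$ to $U$, and use translations to identify all
tangent spaces with $T_0U=M^n$. Derivatives are then vectors or matrices over
$M$. Since $U$ is abelian, $(f+g)'=f'+g'$ for $C^1$-maps $f,g$ into $U$.

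For $a\in U^n$ and $m\in\Z^n$ put $m\cdot a=\sum_i m_ia_i$. Fix a basis
$\lambda=(\lambda_1,\dots,\lambda_n)$ of $\Lambda=\ker p$, and let
$e=(e_1,\dots,e_n)$ be the standard basis of $\Z^n$. The covering $p$ is
trivial over the members of a finite definable open cover of $G$. Shrinking
them to closed sets and lifting, we get a compact $D\subset U$ with
$D+\Lambda=U$. Call a subset of $U$ \emph{bounded} if finitely many
$\Lambda$-translates of $D$ cover it. Every bounded set lies in a compact set,
and by saturation every definable subset of $U$ is bounded.

\begin{lemma}\label{log}
There is a group homomorphism $\ell\colon U\to\R^n$ with
$\ell(\lambda_i)=e_i$ such that:
\begin{enumerate}
\item $X\subset U$ is bounded if and only if $\ell(X)$ is bounded;
\item for every path $\gamma$ in $U$ and every real $\varepsilon>0$ we can
subdivide $[0,1]$ into finitely many closed intervals $I$ with
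$\diam\ell(\gamma(I))\leq\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a definable set $E\subset D$ of representatives modulo $\Lambda$, and
define $q\colon U\to\Z^n$ by $x-q(x)\cdot\lambda\in E$. Then $X$ is bounded if
and only if $q(X)$ is finite. The vectors $q(x+y)-q(x)-q(y)$ lie in the finite
set $q(E+E)$, so their norms are at most some real $C$. Hence
$\ell(x)=\lim_j 2^{-j}q(2^jx)$ exists, is additive, sends $\lambda_i$ to $e_i$,
and satisfies $|\ell-q|\leq C$. This gives (1).

Given an integer $k>0$, finitely many translates of the closed set $D$ cover
the image of $k\gamma$. By o-minimality we can subdivide $[0,1]$ into closed
intervals $I$ such that each $k\gamma(I)$ lies in one translate. Then
$\diam\ell(\gamma(I))\leq\diam\ell(D)/k$, which gives (2).
\end{proof}

For $a\in U^n$ let $\ell(a)$ be the real matrix with columns $\ell(a_i)$, so
that $\ell(m\cdot a)=\ell(a)m$. If it is invertible we call $a$ a \emph{frame}
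and $\Z^n\cdot a$ a \emph{lattice}. A path $c$ in $U^n$ is \emph{uniform} if
for some real $\delta>0$ we have $|\ell(c(s))v|\geq\delta|v|$ for all
$s\in[0,1]$ and $v\in\R^n$.

Given a frame $a$, take a compact $K\subset U$ with $K+\Z^n\cdot a=U$ and a
continuous definable map $K\to M^d$ whose fibres are the congruence classes
modulo $\Z^n\cdot a$. We denote its image by $U/a$. Up to $\approx$ this does
not depend on the map, since continuous definable surjections between compact
sets are definable quotient maps. Nor does it depend on $K$, since a map for a
larger $K$ restricts to one for a smaller $K$. Existence is the case of a
constant path in the next lemma, in whose proof $K$ can be taken as large as
we wish.

\begin{lemma}\label{family}
If $c$ is a uniform path, the quotients $U/c(s)$ exist and can be chosen to
form a definable family.
\end{lemma}

\begin{proof}
By Lemma \ref{log}(1) there is a real $C$ with $\sum_i|\ell(c_i(s))|\leq C$
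for all $s$, and a compact $K$ containing all $x$ with $|\ell(x)|\leq C$. Then
$K+\Z^n\cdot c(s)=U$ for all $s$. If $x,y\in K$ and $x-y=m\cdot c(s)$, then
$|m|\leq\diam\ell(K)/\delta$, which leaves finitely many $m$. So the relation
``$s=t$ and $x-y\in\Z^n\cdot c(s)$'' between points $(x,s),(y,t)$ of
$K\times[0,1]$ is definable and closed. Let $f$ be the map given by Fact
\ref{book}(2), and take $U/c(s)=f(K\times\{s\})$.
\end{proof}

Note that $U/\lambda\approx G$. All of the above applies equally to
$\Tt^n(M)$. Its universal cover is $\Oo^n$, where $\Oo$ is the convex hull of
$\Z$ in $M$, and $\Oo^n/e\approx\Tt^n(M)$.

\begin{lemma}\label{hadamard}
Let $V$ be $U$ or $\Oo^n$, let $a$ be a frame of $V$ and $b$ a frame of $U$.
Let $F\colon V\to U$ be a locally definable $C^1$-map such that $F'(x)$ is
invertible and $F(x+a_i)=F(x)+b_i$ for all $x$ and $i$. Then $F$ is a
diffeomorphism with locally definable inverse, and so $V/a\approx U/b$.
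\end{lemma}

\begin{proof}
Write $V=K+\Z^n\cdot a$ with $K$ compact. Since
$\ell(F(x+m\cdot a))=\ell(F(x))+\ell(b)m$, a bounded set meets $F(K+m\cdot a)$
for only finitely many $m$. So compact sets have compact preimages. As $F$ is
also a local diffeomorphism, its fibres are finite and every point of $U$ has
an evenly covered definable neighbourhood.

The usual lifting argument now works definably. If $\sigma$ is a path in $U$,
then by cell decomposition the set $\{(t,x):F(x)=\sigma(t)\}$ is, away from
finitely many $t$, a finite disjoint union of graphs of continuous maps on
intervals. Even covering at the remaining $t$ joins these graphs into lifts of
$\sigma$, exactly one through each point. In particular $F$ is onto. The lifts
are the definably connected components of the set, so they are uniformly
definable when $\sigma$ varies in a definable family.

Suppose that $F(x)=F(y)$. The image of a path from $x$ to $y$ is a loop. Let
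$H(s,t)$ be a definable homotopy, fixing the base point, from this loop
$H(0,\cdot)$ to the constant loop. Lifting each $H(s,\cdot)$ from $x$ gives a
definable map $\widetilde H$. For fixed $s_0$, the set of $t$ such that
$\widetilde H(\cdot,t)$ is continuous at $s_0$ is definable and contains $0$.
By even covering it is open and closed, so it is $[0,1]$. Thus
$\widetilde H(\cdot,1)$ is a path from $y$ to $x$ inside a finite fibre, and
$x=y$.

Finally, $F$ maps $K$ homeomorphically onto $F(K)$ and matches congruence
modulo $\Z^n\cdot a$ with congruence modulo $\Z^n\cdot b$.
\end{proof}

\section{Case of a special lattice}

In this section we find one lattice whose quotient is a torus.

\begin{theorem}\label{special}
There are a frame $a$ of $U$ and a locally definable $C^1$-diffeomorphism
$F\colon\Oo^n\to U$ with $F(0)=0$ and $F(t+e_i)=F(t)+a_i$. In particular
$U/a\approx\Tt^n(M)$.
\end{theorem}

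The main point is the following. Note that the parameters $t_i$ vary
independently.

\begin{lemma}\label{arcs}
There are $C^1$-paths $\alpha_1,\dots,\alpha_n$ in $U$, starting at $0$, such
that the endpoints $(\alpha_1(1),\dots,\alpha_n(1))$ form a frame and
\[
\det(\alpha_1'(t_1),\dots,\alpha_n'(t_n))\neq 0
\quad\text{for all } t\in[0,1]^n .
\]
\end{lemma}

Given a $C^1$-path $\alpha$ in $U$ starting at $0$, define
$\widehat\alpha\colon\Oo\to U$ by
\[
\widehat\alpha(j+t)=j\alpha(1)+\alpha(3t^2-2t^3)
\qquad(j\in\Z,\ t\in[0,1]).
\]
This map is locally definable and $C^1$, and
$\widehat\alpha(t+1)=\widehat\alpha(t)+\alpha(1)$. Its derivative at $t$ is a
value of $\alpha'$ times a scalar, which is zero for $t\in\Z$ and positive
otherwise.

\begin{proof}[Proof of Theorem \ref{special}]
With the paths of Lemma \ref{arcs}, put $a_i=2\alpha_i(1)$ and
\[
F(t)=\sum_{i=1}^n\Bigl(\widehat\alpha_i(t_i)
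+\widehat\alpha_i(t_i+\tfrac12)-\widehat\alpha_i(\tfrac12)\Bigr).
\]
Then $F(0)=0$ and $F(t+e_i)=F(t)+a_i$. The determinants in Lemma \ref{arcs}
all have the same sign, because $[0,1]^n$ is definably connected. By
multilinearity $\det F'(t)$ is a linear combination of $2^n$ of them with
nonnegative coefficients. Some coefficient is positive, since $t_i$ and
$t_i+\frac12$ are never both integers. So $F'(t)$ is invertible and Lemma
\ref{hadamard} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{arcs}]
We first put $n$ paths in general position. Take a path $\gamma$ with
$\gamma(j/n)=\lambda_1+\dots+\lambda_j$ for $j=0,\dots,n$. It is $C^1$ on a
cofinite subset $S$ of $(0,1)$. Take also $C^1$-paths $\eta_1,\dots,\eta_n$
such that $\det(\eta_1'(t_1),\dots,\eta_n'(t_n))$ never vanishes. Sufficiently
short segments along the coordinate axes of a chart will do. For $k\in M$ let
\[
Z_k=\bigl\{t\in S^n:\det\bigl(k\gamma'(t_1)+\eta_1'(t_1),\dots,
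k\gamma'(t_n)+\eta_n'(t_n)\bigr)=0\bigr\}.
\]
For fixed $t$ the determinant is a polynomial in $k$ with nonzero constant
term. Hence $\{(k,t):t\in Z_k\}$ has dimension at most $n$, and
$\dim Z_k<n$ for all but finitely many $k$. Choose a large integer $k$ with
this property and put
\[
\gamma_i=k\gamma+\eta_i,\qquad Z=Z_k\cup([0,1]^n\setminus S^n),\qquad
w_i([r,s])=\ell(\gamma_i(s)-\gamma_i(r)).
\]
Then $\dim Z<n$. Let $J_j=[\frac{j-1}n,\frac jn]$. The vector $w_i(J_j)-ke_j$
does not depend on $k$. So, $k$ being large, $w_i(J_1),\dots,w_i(J_n)$ is a
basis of $\R^n$ for each $i$.

It suffices to find a closed box $I_1\times\dots\times I_n\subset[0,1]^n$
which misses $Z$ and for which $w_1(I_1),\dots,w_n(I_n)$ are linearly
independent. Indeed we can then take for $\alpha_i$ the restriction of
$\gamma_i$ to $I_i$, affinely reparametrized and translated to start at $0$.

We find the box by counting. Fix an integer $N>0$ and an index $i$. By Lemma
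\ref{log}(2) we can subdivide $J_1,\dots,J_n$ into finitely many closed
intervals $I$ with $|w_i(I)|\leq\varepsilon$. Discarding at most $nN$ of them
changes each sum $\sum_{I\subset J_j}w_i(I)=w_i(J_j)$ by at most
$nN\varepsilon$. Thus, if the real $\varepsilon>0$ is small enough, the
vectors $w_i(I)$ of the remaining intervals always span $\R^n$. So we can
extract, one after another, $N$ disjoint sets of $n$ intervals, each of which
is sent by $w_i$ to a basis. Let $\mathcal I_i$ consist of these $nN$
intervals.

For any proper subspace of $\R^n$ there are at least $N$ intervals
$I\in\mathcal I_i$ with $w_i(I)$ outside it, one from each basis. Choosing
$I_1\in\mathcal I_1,\dots,I_n\in\mathcal I_n$ in turn, we obtain at least $N^n$
boxes for which $w_1(I_1),\dots,w_n(I_n)$ are independent. By Fact \ref{grid}
below, at most $C(nN)^{n-1}$ of them meet $Z$, where $C$ does not depend on
$N$. For large $N$ one of them misses $Z$.
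\end{proof}

Here is the count that we used.

\begin{fact}\label{grid}
Let $Z\subset M^n$ be definable with $\dim Z<n$. There is an integer $C$ with
the following property. If each of $\mathcal I_1,\dots,\mathcal I_n$ is a
family of $N$ intervals $[r,s]$, $r<s$, with disjoint interiors, then $Z$
meets at most $CN^{n-1}$ of the boxes $I_1\times\dots\times I_n$ with
$I_i\in\mathcal I_i$.
\end{fact}

\begin{proof}
Call \emph{flat} the affine span of a face of one of the boxes, allowing faces
of every dimension from $0$ to $n$. A flat is obtained by fixing some of the
coordinates, each at one of at most $2N$ values. So there are $O(N^{n-1})$
flats of positive dimension. Also, only $O(N^{n-1})$ vertices lie in $Z$,
because $Z$ is a finite union of cells on each of which some projection onto
$n-1$ coordinates is injective. By cell decomposition the number of definably
connected components of $Z\cap L$, for $L$ a flat, is bounded in terms of $Z$
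alone. Mark a point in each such component. In all we mark $O(N^{n-1})$
points.

Suppose that a box meets $Z$. Let $Q$ be a closed face of it of least
dimension meeting $Z$, and let $L$ be the span of $Q$. Then $Z$ misses the
boundary of $Q$ in $L$. So $Q$ contains a whole component of $Z\cap L$, and
hence a marked point. To conclude, note that a point lies in at most $2^n$
boxes.
\end{proof}

\section{General case}

In this section we show that the choice of lattice does not matter.

\begin{theorem}\label{general}
If $a$ and $b$ are frames of $U$, then $U/a\approx U/b$.
\end{theorem}

With $a$ as in Theorem \ref{special} this gives
$G\approx U/\lambda\approx U/a\approx\Tt^n(M)$, which is Theorem \ref{main}.
We begin with a local version.

\begin{lemma}\label{local}
Every frame $a$ has a neighbourhood in $U^n$ such that $U/a\approx U/b$ for
all frames $b$ in it.
\end{lemma}

\begin{proof}
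Let $F\colon\Oo^n\to U$ be the diffeomorphism of Theorem \ref{special}, which
serves here only as a global chart. Take a compact $K$ with
$K+\Z^n\cdot a=U$. For a large integer $R$ the $C^1$-function
$\rho(x)=\max(0,R-|F^{-1}(x)|^2)^2$ is positive on $K$, and it has bounded
support. Define $u\colon U\to\Oo^n$ by
\[
u(x)=\frac{\sum_{m\in\Z^n}\rho(x-m\cdot a)\,m}
{\sum_{m\in\Z^n}\rho(x-m\cdot a)} .
\]
On a bounded set only finitely many terms are nonzero, so $u$ is locally
definable and $C^1$. We have $u(x+a_i)=u(x)+e_i$. Hence $u'$ takes all its
values on $K$, and its norm is bounded by an element of $M$.

For $b$ close to $a$ put $v_i=F^{-1}(b_i-a_i)$, and let $\sigma_i(t)=F(tv_i)$,
a $C^1$-path from $0$ to $b_i-a_i$. Define $h\colon U\to U$ by
\[
h(x)=x+\sum_{i=1}^n\widehat\sigma_i(u_i(x)).
\]
Then $h(x+a_i)=h(x)+b_i$. Since $\sigma_i'(t)=F'(tv_i)v_i$, there is $C\in M$,
independent of $x$ and $b$, such that $\|h'(x)-\Id\|\leq C\max_i|v_i|$
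whenever $\max_i|v_i|\leq 1$. So for $b$ close enough to $a$ the matrix
$h'(x)$ is invertible for all $x$, and Lemma \ref{hadamard} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
First, $U/c(0)\approx U/c(1)$ for every uniform path $c$. Indeed, by Lemma
\ref{family} and Fact \ref{book}(3) there are $0=s_0<\dots<s_r=1$ such that
the definable homeomorphism type of $U/c(s)$ is constant on each
$(s_j,s_{j+1})$. By Lemma \ref{local} the type at each $s_j$ agrees with the
type on the adjacent intervals.

Next suppose that the segment from $\ell(a)$ to $\ell(b)$ lies in
$\GL_n(\R)$. There is a real $\delta>0$ with $|Pv|\geq\delta|v|$ for all $P$
on the segment and all $v\in\R^n$. Take any path $\sigma$ from $a$ to $b$ in
$U^n$. For an integer $k>0$, concatenate $k$ translates of $\sigma$ to form a
path $c$ from $ka$ to $kb$:
\[
c\bigl(\tfrac{j+t}{k}\bigr)=(k-j)a+jb+(\sigma(t)-a)
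\qquad(j=0,\dots,k-1,\ t\in[0,1]).
\]
By Lemma \ref{log}(1) the matrices $\ell(\sigma(t)-a)$ have norm at most some
real $C$. Therefore $|\ell(c(s))v|\geq(k\delta-C)|v|$, and $c$ is uniform for
large $k$. Lemma \ref{hadamard} applies to the map $x\mapsto kx$, whose
derivative is $k\Id$, so we obtain
\[
U/a\approx U/ka\approx U/kb\approx U/b .
\]

Finally let $a$ and $b$ be arbitrary. Changing the sign of $a_1$ or $b_1$ does
not change the lattices, so we may assume that $\ell(a)$ and $\ell(b)$ have
positive determinant. The real matrices of positive determinant form a
connected open set. Hence $\ell(a)$ and $\ell(b)$ are joined in it by a
polygonal line whose intermediate vertices are rational matrices. Multiplying
a vertex by a positive number keeps the adjacent segments in $\GL_n(\R)$, so
we may take these vertices to be integer matrices. They are then the images
under $\ell$ of frames in $\Lambda^n$, and the previous paragraph applies to
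each segment.
\end{proof}

This finishes the proof of Theorem \ref{main}. The semialgebraic statement of
\cite{BaBe:12} needs no separate treatment: it is the case in which $M$ is a
pure real closed field.

\end{document}
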